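# A short probabilistic proof of the survival asymptotics for Brownian motion in a perturbed lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukushima determined the order of the logarithm of the annealed survival probability of Brownian motion among traps on a randomly perturbed lattice. The known proofs go through spectral theory. We give a short, self-contained proof that uses only the Gaussian density, the Markov property and elementary inequalities. One occupation estimate serves both bounds in all dimensions. The same proof covers heavy-tailed displacements.

## 1. Introduction

Fix $\theta>0$, and let $(\xi_q)_{q\in\mathbb Z^d}$ be i.i.d. random vectors in $\mathbb R^d$ whose density under $\mathbb P$ is proportional to $e^{-|x|^\theta}$. We call the points $q+\xi_q$ *traps*. Let $W:\mathbb R^d\to[0,\infty]$ be a Borel function that vanishes for $|x|>a$ and is not almost everywhere zero. Let $(B_s,P_x)$ be a standard Brownian motion independent of $\xi$, and put

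$$
V(x)=\sum_{q\in\mathbb Z^d}W(x-q-\xi_q),\qquad 
S_t=\mathbb E\otimes E_0\Big[\exp\Big(-\int_0^tV(B_s)\,ds\Big)\Big].
$$

We write $f\asymp h$ if $f/h$ is eventually bounded between two positive constants.

**Theorem 1.** *As $t\to\infty$,*

$$
-\log S_t\asymp
\begin{cases}
t^{\frac{1+\theta}{3+\theta}}, & d=1,\\[3pt]
t^{\frac{2+\theta}{4+\theta}}(\log t)^{-\frac{\theta}{4+\theta}}, & d=2,\\[3pt]
t^{\frac{d^2+2\theta}{d^2+2d+2\theta}}, & d\ge3.
\end{cases}
$$

For $d\ge2$ this is the main theorem of Fukushima [1]. There the support of $W$ is assumed to have nonempty interior, which is used to bound $W$ below on a small cube. Our assumption is weaker.

The theorem also holds if the path is killed on hitting $\{V=\infty\}$, that is, for hard traps. Such killing only decreases $S_t$, and our lower bound uses paths that never meet the support of $V$. Changing the starting point amounts to translating $W$, so every starting point is covered.

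### Previous proofs

The proof in [1] reduces the problem to a variational one by a multiscale coarse graining. It relies on Sznitman's method of enlargement of obstacles [5], a quantitative Wiener criterion, asymptotics of Neumann eigenvalues, and estimates for eigenfunctions and killed heat kernels.

Fukushima and Ueki [2, Section 3] gave a simpler, functional-analytic treatment, which is the simplest earlier one that I know. They estimate the integrated density of states, from which one then passes to $S_t$. Their method uses Neumann bracketing, a lower bound for the Neumann eigenvalue of a box containing a trap, and an $L^\infty$ bound for eigenfunctions. They also treat $d=1$, with the sharp constant.

Variational formulas for the leading term in discretized models are given in [1, Section 2.4] and [3]. Those refinements are not considered here.

### What is new

The contribution is the proof. It works directly with the Brownian path and quotes nothing beyond textbook facts about Brownian motion. It involves no eigenvalues, capacities, functional inequalities, density of states or variational problem. It also gives the order of $\log S_t$ for a wider class of displacement laws (Theorem 2).

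We cut time into $n$ blocks of length $T$ and estimate survival during one block, up to constants.

* **Upper bound.** Keep one trap in each occupied cell of side $\ell$, and weaken the potential until its expected integral over a block is bounded. A first moment then shows that the path is killed with probability bounded below, unless half of the nearby cells are vacant.
* **Lower bound.** Gather the traps at the centres of slightly larger cells. A first moment shows that the path is unlikely to hit them during a block.

The two length scales and the gathered configuration come from [1], which builds on Rauch and Taylor [4]. Cells with too few traps are also counted in [1] and [2]. Comparing killing and hitting probabilities with expected occupation times is classical, in the spirit of Khas'minskii [6]; see also [5].

## 2. Scales and one lemma

Throughout, $t$ is large. The constants $c,C\in(0,\infty)$ depend only on $d$, $W$ and the law of $\xi_0$, and may change at each occurrence. For $T>0$ put

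$$
R=\sqrt T,\qquad g=\int_0^T\min(1,s^{-d/2})\,ds,\qquad \ell=(T/g)^{1/d}.
$$

The function $T\mapsto TR^d\ell^\theta$ increases continuously from $0$ to $\infty$. So we may define $T=T(t)$ and $n=n(t)$ by

$$
t/T=R^d\ell^{\theta},\qquad n=\lfloor t/T\rfloor. \tag{1}
$$

Then $T,\ell,n\to\infty$. We also have $g\ge1$, and $\ell\le R$ because $g\ge T^{1-d/2}$. The orders of magnitude are as follows.

| | $g$ | $t$ | $T$ |
|---|---|---|---|
| $d=1$ | $\sqrt T$ | $T^{(3+\theta)/2}$ | $t^{2/(3+\theta)}$ |
| $d=2$ | $\log T$ | $T^{(4+\theta)/2}(\log T)^{-\theta/2}$ | $t^{2/(4+\theta)}(\log t)^{\theta/(4+\theta)}$ |
| $d\ge3$ | $1$ | $T^{1+d/2+\theta/d}$ | $t^{2d/(d^2+2d+2\theta)}$ |

In each case $t/T$ has the order stated in Theorem 1. Hence it suffices to prove

$$
e^{-Cn}\le S_t\le e^{-cn}.
$$

We use only two properties of the displacement law. For large $r$,

$$
\mathbb P(|\xi_0|\ge r)\le e^{-cr^\theta},\qquad 
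\inf_{|y|\le r}\mathbb P(|\xi_0-y|\le1)\ge e^{-Cr^\theta}. \tag{2}
$$

The first holds because $\mathbb E e^{|\xi_0|^\theta/2}<\infty$. The second follows by bounding the density below on $\{|x|\le r+1\}$.

Let $p_s(z)=(2\pi s)^{-d/2}e^{-|z|^2/(2s)}$ and $b=a+1$. An *$L$-cell* is a cube $L(i+[0,1)^d)$ with $i\in\mathbb Z^d$.

**Lemma.** *Let $L\ge8b$, and let $\Gamma\subset\mathbb R^d$ contain at most one point of each $L$-cell. Put $N(z)=\#\{y\in\Gamma:|z-y|\le b\}$. Then for all $x\in\mathbb R^d$ and $s>0$,*

$$
E_xN(B_s)\le CL^{-d}+C\min(1,s^{-d/2}).
$$

*The second term can be omitted if $\operatorname{dist}(x,\Gamma)\ge L/4$.*

*Proof.* We sum $P_x(|B_s-y|\le b)$ over $y\in\Gamma$. At most $2^d$ points $y$ satisfy $|y-x|<L/4$, and each contributes at most $C\min(1,s^{-d/2})$.

Now let $|y-x|\ge L/4$, and let $Q$ be the cell containing $y$. The ball of radius $b$ about $y$ is at distance at least $|y-x|/2$ from $x$. Every $z\in Q$ satisfies $|z-x|\le(1+4\sqrt d)|y-x|$. Since $p_s$ is radially decreasing, with $k=2+8\sqrt d$ we get

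$$
P_x(|B_s-y|\le b)\le C\,p_s\Big(\frac{y-x}2\Big)\le \frac{C}{L^{d}}\int_Q p_s\Big(\frac{z-x}k\Big)\,dz .
$$

Distinct points $y$ lie in disjoint cells, so these terms sum to at most $Ck^dL^{-d}$. ∎

## 3. The upper bound

Call an $\ell$-cell *vacant* if it contains no trap. Call $x\in\mathbb R^d$ *bad* if at least half of the $\ell$-cells that meet the ball $\{z:|z-x|\le R\}$ are vacant, and *good* otherwise. These cells cover the ball, so their number $J=J(x)$ is at least $c(R/\ell)^d$.

**Step 1: bad points are rare.** The concentric cube of side $\ell/2$ inside a cell contains at least $(\ell/3)^d$ lattice points $q$. If the cell is vacant, all of them have $|\xi_q|\ge\ell/4$. There are at most $2^J$ choices for the set of vacant cells. By independence, (2) and (1), for every $x$,

$$
\mathbb P(x\text{ is bad})\le 2^J e^{-cJ\ell^{d}\ell^{\theta}}\le e^{-cR^d\ell^\theta}\le e^{-cn}. \tag{3}
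$$

**Step 2: killing from a good point.** Fix the traps. Form $\Gamma$ by choosing one trap in each non-vacant $\ell$-cell. Put $w=\min(W,1)$ and

$$
U=\frac1g\sum_{y\in\Gamma}w(\cdot-y),\qquad m(x)=E_x\int_0^TU(B_s)\,ds .
$$

Then $U$ is bounded, $U\le V$, and $U\le N/g$. Since $T\ell^{-d}=g$, the Lemma with $L=\ell$ gives a constant $C_0$ such that

$$
m(x)\le \frac{C(T\ell^{-d}+g)}g\le C_0\qquad\text{for all }x. \tag{4}
$$

If $x$ is good, at least $J/2$ of the functions $w(\cdot-y)$ are supported within distance $R+\sqrt d\,\ell+a\le CR$ of $x$. At such distances $p_s\ge cR^{-d}$ for $T/2\le s\le T$. As $\int w>0$, we obtain

$$
m(x)\ge\frac1g\cdot\frac T2\cdot\frac J2\cdot cR^{-d}\int w\ \ge\ \frac{cT}{g\ell^d}=c\qquad\text{for good }x. \tag{5}
$$

By Jensen's inequality, the Markov property and (4), the conditional expectation of $\exp(-\int_s^TU(B_u)\,du)$ given the path up to time $s$ is at least $e^{-m(B_s)}\ge e^{-C_0}$. The fundamental theorem of calculus therefore gives

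$$
1-E_x\,e^{-\int_0^TU(B_s)ds}
=\int_0^TE_x\Big[U(B_s)\,e^{-\int_s^TU(B_u)du}\Big]ds\ \ge\ e^{-C_0}m(x).
$$

By (5) and $V\ge U$, there is a constant $\delta\in(0,1)$, independent of $t$ and of the traps, such that

$$
E_x\,e^{-\int_0^TV(B_s)ds}\le1-\delta\qquad\text{for good }x. \tag{6}
$$

**Step 3: iteration.** By (6) and the Markov property, the paths for which $B_0,B_T,\dots,B_{(n-1)T}$ are all good contribute at most $(1-\delta)^n$ to $S_t$. Since $B$ is independent of the traps, (3) shows that each $B_{jT}$ is bad with $\mathbb P\otimes P_0$-probability at most $e^{-cn}$. Hence

$$
S_t\le(1-\delta)^n+ne^{-cn},
$$

which proves the upper bound. ∎

## 4. The lower bound

Let $L=M\ell$, where $M\ge1$ is a constant chosen below. Let $\Gamma$ be the set of centres of the $L$-cells, and let $N$ be as in the Lemma. Put $\rho=(M+\sqrt d)R$ and

$$
K=\{z:\operatorname{dist}(z,\Gamma)\le b\},\qquad G=\{z:|z|\le\rho\}\setminus K.
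$$

We show that the path stays in $G$, and that $V$ vanishes on $G$, each with probability at least $e^{-Cn}$.

**Step 1: keeping the path in $G$.** In this step $c$ and $C$ do not depend on $M$. We make the path return at the times $T,2T,\dots$ to the union of slabs

$$
D=\{x\in[0,R]^d:\ x_1\in[0,L/4]+L\mathbb Z\}.
$$

Note that $0\in D$, that $|D|\ge R^d/4$, and that $\operatorname{dist}(D,\Gamma)\ge L/4$.

Any $z\in K$ lies in a ball of radius $b$ on which $N\ge1$. So $E_zN(B_s)\ge cs^{-d/2}$ for $s\ge1$, and therefore $E_z\int_0^TN(B_s)\,ds\ge cg$. Let $\tau$ be the hitting time of the closed set $K$. For $x\in D$, the strong Markov property at $\tau$ and the Lemma give

$$
cg\,P_x(\tau\le T)\le E_x\int_0^{2T}N(B_s)\,ds\le CTL^{-d}=CgM^{-d}.
$$

This proves the first of the following three estimates, which hold for all $x\in D$:

$$
P_x(\tau\le T)\le \frac{C}{M^{d}},\qquad 
P_x\Big(\max_{s\le T}|B_s-x|>MR\Big)\le\frac d{M^2},\qquad 
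P_x(B_T\in D)\ge 2\eta,
$$

where $\eta=\frac18(2\pi e)^{-d/2}$. The second is Doob's inequality for $|B_s-x|^2$. The third holds because $p_T(z-x)\ge(2\pi e)^{-d/2}R^{-d}$ for $z\in D$.

Fix $M$ so large that the first two bounds sum to at most $\eta$. Then, from any $x\in D$, with probability at least $\eta$ the path stays in $G$ during $[0,T]$ and ends in $D$. Since $t\le(n+1)T$, the Markov property gives

$$
P_0(B_s\in G\text{ for all }s\le t)\ge\eta^{\,n+1}. \tag{7}
$$

**Step 2: clearing $G$.** Consider the event that both of the following hold:

1. for each $|q|\le3\rho$, the trap $q+\xi_q$ lies within distance $1$ of the centre of the $L$-cell containing $q$;
2. for each $|q|>3\rho$, we have $|q+\xi_q|>2\rho$.

The potentials of the traps in item 1 are supported in $K$, because $b=a+1$. Those of the traps in item 2 are supported in $\{|z|>\rho\}$, because $\rho\ge a$. So on this event $G$ is disjoint from the support of $V$.

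Item 1 concerns at most $C\rho^d$ lattice points, each within distance $\sqrt d\,L$ of its target. By (2), it has probability at least $e^{-C\rho^dL^\theta}$.

For item 2, put $\pi_q=\mathbb P(|q+\xi_q|\le2\rho)$. For $|q|>3\rho$ we have $\pi_q\le\mathbb P(|\xi_0|>\rho)\le\frac12$, and hence $1-\pi_q\ge e^{-2\pi_q}$. Moreover,

$$
\sum_{q\in\mathbb Z^d}\pi_q=\mathbb E\,\#\{q\in\mathbb Z^d:|q+\xi_0|\le2\rho\}\le C\rho^d .
$$

So item 2 has probability at least $e^{-C\rho^d}$.

Items 1 and 2 and the event in (7) are independent. Since $M$ is fixed, (1) gives $\rho^d\le\rho^dL^\theta\le Cn$. Therefore

$$
S_t\ge e^{-C\rho^dL^\theta}\,e^{-C\rho^d}\,\eta^{\,n+1}\ge e^{-Cn}.
$$

This completes the proof of Theorem 1. ∎

## 5. Other displacement laws

**Theorem 2.** *Let $\Phi:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, with $\sup_r\Phi(2r)/\Phi(r)<\infty$. Let the $\xi_q$ be i.i.d. with any law that satisfies (2) with $\Phi(r)$ in place of $r^\theta$. Define $T$ by $t/T=R^d\Phi(\ell)$, with $R$ and $\ell$ as in Section 2. Then $-\log S_t\asymp t/T$.*

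*Proof.* Sections 3 and 4 use (2) only at $r=\ell/4$ and $r=\sqrt d\,L$. The assumptions on $\Phi$ give $\Phi(\ell/4)\asymp\Phi(\ell)\asymp\Phi(\sqrt d\,L)$. Both sections therefore hold as written, with $\Phi(\ell)$ in place of $\ell^\theta$ and $L^\theta$, and with constants that may also depend on $\Phi$. ∎

For example, suppose that the density of $\xi_0$ is comparable to $(1+|x|)^{-d-\alpha}$ for some $\alpha>0$. Then $\Phi(r)=\log(e+r)$ is admissible and $t\asymp T^{1+d/2}\log T$. Hence, in every dimension,

$$
-\log S_t\asymp t^{\frac d{d+2}}(\log t)^{\frac2{d+2}} .
$$

This differs by a logarithmic factor from the Donsker–Varadhan order $t^{d/(d+2)}$ for Poissonian traps [7]. I am not aware of an earlier statement of this case.
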